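\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\dcyc}{\delta^{\mathrm{cyc}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title{Perfect and near perfect matchings above the space barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le \ell\le k-2$ and let $n$ be large. For every $s\le n/k$ we characterize the
$n$-vertex $k$-uniform hypergraphs that have no matching of size $s$ although their minimum
$\ell$-degree exceeds that of the space barrier, if only by one. For $s=n/k$ this strengthens
the recent determination of the exact threshold for perfect matchings. We deduce the threshold
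for every $s$ asymptotically, and \emph{exactly} when at most one vertex, or at least
$Ck^{1/3}$ vertices, are to be left uncovered. We also disprove a conjecture of Han on near
perfect matchings and give the correct formula.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{matching} in a $k$-uniform hypergraph $H$ is a set of pairwise disjoint edges, and it is
\emph{perfect} if every vertex is covered. We write $\delta_\ell(H)$ for the
\emph{minimum $\ell$-degree} of $H$, the largest $d$ such that every set of $\ell$ vertices lies
in at least $d$ edges. For $1\le s\le n/k$, let $m^s_\ell(k,n)$ be the least $m$ for which
$\delta_\ell(H)\ge m$ forces a matching of size $s$ in an $n$-vertex $k$-uniform hypergraph $H$.
Throughout the paper
\[
t:=k-\ell,\qquad r:=n-ks,\qquad c:=1-(1-1/k)^{t}.
\]
Thus a matching of size $s$ misses $r$ vertices.

Two constructions bound $m^s_\ell(k,n)$ from below. The \emph{space barrier} consists of all
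$k$-sets that meet a fixed set of $s-1$ vertices. Its minimum $\ell$-degree is
\[
\sigma(n,s):=\binom{n-\ell}{t}-\binom{n-\ell-s+1}{t},
\]
which is $(c+o(1))\binom{n-\ell}{t}$ when $r<k$. The second construction is due to
Han~\cite{han2}. Choose an integer $j$ and a vertex set $A$ with
$|A|\equiv sj+r+1 \pmod{r+2}$, and take all $k$-sets $e$ with $|e\cap A|\equiv j\pmod{r+2}$.
A matching of size $s$ would miss at least $r+1$ vertices of $A$, so there is none. We call these
hypergraphs \emph{cyclic barriers} and write $\dcyc(n,s)$ for the largest minimum $\ell$-degree
among them. For $r=0$ they are the familiar parity constructions, and $\dcyc(n,n/k)$ is the
function $\delta(n,k,\ell)$ of Treglown and Zhao~\cite{tz}.

\begin{conj}[Han \cite{han2}]\label{conj}
If $s=\lfloor n/k\rfloor$, then $m^s_\ell(k,n)=(1+o(1))\max\{\sigma(n,s),\dcyc(n,s)\}$.
\end{conj}

The case $r=0$ is now understood. Treglown and Zhao~\cite[Theorem 2]{tz}, refining a result of
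Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{afh}, proved that
\[
m^{n/k}_\ell(k,n)=\max\Big\{\dcyc(n,n/k)+1,\ (c^*_{k,\ell}+o(1))\binom{n-\ell}{t}\Big\},
\]
where $c^*_{k,\ell}$ is the density threshold for perfect fractional matchings. The proofs of
Feige's conjecture in~\cite{fu,nw} give $c^*_{k,\ell}=c$. Han, Lu, Wang and Yuan then removed the
error term (we follow the account of their result in~\cite{hlwy}): for large $n$,
\begin{equation}\label{eq:hlwy}
m^{n/k}_\ell(k,n)=\max\{\sigma(n,n/k),\dcyc(n,n/k)\}+1 .
\end{equation}

For $r>0$, K\"uhn, Osthus and Townsend~\cite{koto} obtained asymptotic results. Chang, Ge, Han
and Wang~\cite{cghw} showed that $m^s_\ell(k,n)=\sigma(n,s)+1$ if $\ell\ge k/2$ and $r\ge k$, and
in some cases with $r<k$. All sizes $s$ were treated for $(k,\ell)=(3,1)$ by K\"uhn, Osthus and
Treglown~\cite{kot}, and for $(5,1)$ and $(6,2)$ by Frankl, Lu, Ma and Wu~\cite{flmw}. Together
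with $c^*_{k,\ell}=c$, the results of~\cite{han2} confirm Conjecture~\ref{conj} when $r=1$,
$t=2$ or $\ell\le 0.59k$. The case $\ell=k-1$ is settled in~\cite{rrs,han1,han3}, so
\emph{from now on $1\le\ell\le k-2$}.

We show that above the space barrier every obstruction is arithmetic. A \emph{labelling} of
$H=(V,E)$ is a triple $(G,\phi,g)$, where $G$ is a finite abelian group, $\phi:V\to G$ and
$g\in G$. Put $\phi(S):=\sum_{v\in S}\phi(v)$. If $k$ divides $|S|$, the \emph{defect} of $S$ is
\[
\partial(S):=\phi(S)-(|S|/k)g .
\]
A \emph{correction} is a pair $(M,R)$, where $R$ is a set of $r$ vertices and $M$ is a matching of
fewer than $|G|$ edges avoiding $R$, such that $\partial(V(M))=\partial(V\setminus R)$. If $H$ has
a matching of size $s$, then every labelling has a correction: let $R$ be the uncovered set and
shrink the matching using Fact~\ref{fact}(i) below. We call $H$ an \emph{$s$-barrier} if it has a
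labelling such that
\begin{itemize}
\item $|G|\le 1/c$;
\item some set of fewer than $k^4$ vertices meets every edge of non-zero defect;
\item there is no correction.
\end{itemize}

\begin{thm}\label{main}
Given $k$ and $\ell$, there is an $n_0$ such that the following holds for all $n\ge n_0$ and
$1\le s\le n/k$. An $n$-vertex $k$-uniform hypergraph $H$ with $\delta_\ell(H)>\sigma(n,s)$
contains a matching of size $s$ if and only if it is not an $s$-barrier.
\end{thm}

For perfect matchings this says more than \eqref{eq:hlwy} whenever $c<1/2$, because it describes
every hypergraph without a perfect matching in the whole range between the two barriers. Criteria
of this kind were proved for $\ell=k-1$ by Keevash, Knox and Mycroft~\cite{kkm} and, under the
exact degree condition, by Han~\cite{han3}. For smaller $\ell$, those of Han and
Treglown~\cite{ht} and Gan and Han~\cite{gh} need the degree to exceed the space barrier by
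$\Omega(n^t)$.

By Theorem~\ref{main}, $m^s_\ell(k,n)-1$ is the largest minimum $\ell$-degree of the space barrier
or an $s$-barrier. To evaluate it, let $\mu$ be a probability distribution with support $P$ on a
finite abelian group $G$. Write $\mu^{*t}$ for the distribution of the sum of $t$ independent
samples from $\mu$, and $rP$ for the $r$-fold sumset of $P$, with $0P=\{0\}$. Define
\[
\beta(t,r):=\sup\Big\{\min_{h\in G}\mu^{*t}(h)\ :\ (G,\mu)\text{ satisfies } rP\ne G\Big\}.
\]
Note that $\beta(t,r)=0$ for $r\ge t$.

\begin{thm}\label{thresholds}
Fix $k$ and $\ell$, let $n$ be sufficiently large and let $1\le s\le n/k$.
\begin{enumerate}[{\rm (i)}]
\item If $\beta(t,r)<c$, then $m^s_\ell(k,n)=\sigma(n,s)+1$.
\item If $\beta(t,r)\ge c$, then $m^s_\ell(k,n)=(\beta(t,r)+o(1))\binom{n-\ell}{t}$.
\item If $r\le1$ or $t\ge\frac12(r+2)^2\ln(r+2)$, then
$m^s_\ell(k,n)=\max\{\sigma(n,s),\dcyc(n,s)\}+1$.
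\end{enumerate}
\end{thm}

Part (iii) proves an exact form of Conjecture~\ref{conj} in its range, and its case $r=0$ is
\eqref{eq:hlwy}. We have no closed formula for $\beta(t,r)$, and when only (ii) applies we evaluate
the threshold only asymptotically. However, we can say when divisibility matters, and that cyclic
barriers are not always optimal.

\begin{cor}\label{cor}
There is an absolute constant $C$ such that the following holds for $n$ sufficiently large in
terms of $k$.
\begin{enumerate}[{\rm (i)}]
\item If $r\ge\min\{t,Ck^{1/3}\}$, then $m^s_\ell(k,n)=\sigma(n,s)+1$. In particular, this holds
for all $s\le n/k-1$.
\item If $r\le (k/2)^{1/3}-2$ and $t=(r+2)^2$, then $m^s_\ell(k,n)>\sigma(n,s)+1$. So the order
$k^{1/3}$ in {\rm (i)} is best possible.
\item Conjecture~\ref{conj} is false whenever $r\ge2$, $t=r+1$ and $k\ge t2^t$.
\end{enumerate}
\end{cor}

Let us outline the proof of Theorem~\ref{main}. If $H$ resembles the space barrier, we build the
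matching directly. Otherwise we find an almost perfect matching through the link with sums of
random variables from~\cite{afh}. Here the essential input is the tail inequality of~\cite{fu},
with the equality case due to Cao, Liu and Zhang~\cite{clz}. Given that input, these two steps
follow established lines. We complete the matching by Han's lattice-based form~\cite{han3,han2} of
the absorbing method~\cite{rrs}, which builds on the reachability of Lo and
Markstr\"om~\cite{lm} and the edge lattices of Keevash and Mycroft~\cite{km}. Corrections are
modelled on the solubility conditions of~\cite{kkm,han3,ht}. The main point is that the degree
condition forces $t$ random labels to have every possible sum in $G$ with probability at least
about $c$. This bounds $|G|$ and leads to the function $\beta$.

\medskip
\noindent\textbf{Notation:}
For a vertex $v$, $N(v)$ is the family of $(k-1)$-sets forming an edge with $v$. We write $H[X]$
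for the subhypergraph induced by $X$, and $e(H)$ for the number of edges. We abbreviate
$\min_h\mu^{*t}(h)$ to $\min\mu^{*t}$. A statement holds for $a\ll b$ if it holds whenever $a$ is
small enough in terms of $b$. Constants hidden by $O(\cdot)$ depend only on $k$. Since $t\ge2$, we
have $(1+\frac1{k-1})^t>1+\frac t{k-1}$. Together with $t\ell\ge k-1$, this gives
\begin{equation}\label{eq:c}
\frac1{k-1}\le\frac1{\ell+1}\le\frac{t}{k-1+t}<c<\frac tk .
\end{equation}

\section{Proof of Theorem~\ref{main}}
We have seen that an $s$-barrier has no matching of size $s$. The converse is contained in the
following more precise result.

\begin{thm}\label{main2}
Let $\theta>0$, let $n$ be large in terms of $k$ and $\theta$, and let $1\le s\le n/k$. Suppose
that an $n$-vertex $k$-uniform hypergraph $H$ with $\delta_\ell(H)>\sigma(n,s)$ has no matching of
size $s$. Then $r<k$ and $H$ is an $s$-barrier. Moreover, this is witnessed by a labelling
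$(G,\phi,g)$ for which there is a distribution $\mu$ on $G$, with support $P$, such that
\begin{enumerate}[{\rm (a)}]
\item $|G|\le 1/c$, $0\in P$, and $P$ generates $G$;
\item every element of $P$ is the label of at least $2k$ vertices;
\item $\delta_\ell(H)\le(\min\mu^{*t}+\theta)\binom{n-\ell}{t}$.
\end{enumerate}
\end{thm}

We use two standard properties of groups.

\begin{fact}\label{fact}
Let $G$ be an abelian group.
\begin{enumerate}[{\rm (i)}]
\item If $G$ is finite, every finite sequence in $G$ has a subsequence of fewer than $|G|$ terms
with the same sum.
\item If a finite set $P\ni0$ generates $G$ and $jP\ne G$, then $|(j+1)P|>|jP|$ and
$|jP|\ge j+1$.
\end{enumerate}
\end{fact}
\begin{proof}
Among the $|G|+1$ partial sums of $|G|$ terms two agree, so a non-empty block with sum zero can be
deleted. This gives (i). For (ii), if $(j+1)P=jP$, then the finite set $jP$ is invariant under
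translation by each element of $P$, so it is $G$. The last inequality follows by induction.
\end{proof}

In the next four lemmas $H=(V,E)$ is $k$-uniform with $n$ vertices. We say that $H$ is
\emph{$(\eps,x)$-extremal} if some $B\subseteq V$ satisfies $|B|\ge(1-x-\eps)n$ and
$e(H[B])\le\eps n^k$. The first two lemmas handle small matchings and the extremal case.

\begin{lemma}\label{small}
There is $\rho=\rho(k)>0$ such that if $1\le s\le\rho n$ and $\delta_\ell(H)>\sigma(n,s)$, then
$H$ has a matching of size $s$.
\end{lemma}

\begin{lemma}\label{ext}
Let $1/n\ll\eps\ll\rho$, with $\rho$ as above, and let $\rho n\le s\le n/k$. If
$\delta_\ell(H)>\sigma(n,s)$ and $H$ is $(\eps,s/n)$-extremal, then $H$ has a matching of
size $s$.
\end{lemma}

The third lemma gives large matchings in the non-extremal case. It is important that $\eta$ does
not depend on $\xi$.

\begin{lemma}\label{almost}
For every $0<\eps\le1/k$ there is $\eta>0$ such that the following holds for every $\xi>0$, all
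large $n$ and all $0\le x\le1/k$. If $\delta_\ell(H)\ge(1-(1-x)^t-\eta)\binom nt$ and $H$ is not
$(\eps,x)$-extremal, then $H$ has a matching of size at least $(x-\xi)n$.
\end{lemma}

The last lemma produces the labelling.

\begin{lemma}\label{abs}
Let $1/n\ll\zeta\ll\eta\ll\theta,1/k$. Suppose that $\delta_\ell(H)\ge(c-k\eta)\binom nt$, and
that for every $V'\subseteq V$ with $|V'|\ge(1-\eta)n$, some matching in $H[V']$ misses at most
$\zeta n$ vertices of $V'$. Then there are a labelling and a distribution satisfying
{\rm (a)--(c)} and
\begin{enumerate}[{\rm (d)}]
\item if $W\subseteq V$, $|V\setminus W|\le k^2$, $k$ divides $|W|$ and $\partial(W)=0$, then
$H[W]$ has a perfect matching.
\end{enumerate}
\end{lemma}

We first deduce Theorem~\ref{main2} and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{main2}]
Choose $1/n\ll\zeta\ll\eta\ll\eps\ll\rho,\theta$. By Lemmas~\ref{small} and~\ref{ext}, $H$ is not
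$(\eps,s/n)$-extremal. Note that $\sigma(n,s)=(1-(1-s/n)^t+o(1))\binom nt$.

Suppose that $x:=s/n+\eta\le1/k$. Then $\delta_\ell(H)\ge(1-(1-x)^t-k\eta)\binom nt$ and $H$ is
not $(\eps/2,x)$-extremal. Lemma~\ref{almost} with $\xi=\eta$ gives a matching of size $s$, a
contradiction. Hence $s/n>1/k-\eta$, and so $\delta_\ell(H)\ge(c-k\eta)\binom nt$.

If $|V'|\ge(1-\eta)n$, then $\delta_\ell(H[V'])\ge(c-2k\eta)\binom{|V'|}t$ and $H[V']$ is not
$(\eps/2,1/k)$-extremal. By Lemma~\ref{almost} with $x=1/k$ and $\xi=\zeta/k$, the hypothesis of
Lemma~\ref{abs} holds. Take $(G,\phi,g)$ and $\mu$ from that lemma. By (a) and \eqref{eq:c},
$|G|<k$.

Suppose that $r\ge k$. Put $s':=\lfloor n/k\rfloor-1\ge s$ and $r':=n-ks'$, so $k\le r'<2k$. By
Fact~\ref{fact}(ii), $r'P=G$, so by (b) some $r'$-set $R$ has $\phi(R)=\phi(V)-s'g$. Applying (d)
to $V\setminus R$ gives a matching of size $s'$, a contradiction. Thus $r<k$. There is no
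correction $(M,R)$, since otherwise (d) would apply to $V\setminus(R\cup V(M))$ and extend $M$ to
a matching of size $s$.

It remains to cover the edges of non-zero defect. Call $h\in G$ \emph{frequent} if $H$ has $k^2$
disjoint edges of defect $h$, and let $K$ be the subgroup generated by the frequent elements.
Reduce $\phi$, $g$ and $\mu$ modulo $K$; this preserves (a)--(c). For each $h\notin K$ take a
maximal matching of edges of defect $h$. These matchings cover fewer than $k^4$ vertices in total,
and those vertices meet every edge whose defect is non-zero in $G/K$.

Finally, suppose that the reduced labelling has a correction $(M,R)$. Then
$\partial(V\setminus R)-\partial(V(M))$ lies in $K$, so by Fact~\ref{fact}(i) it is a sum of fewer
than $|K|$ frequent elements. Greedily add to $M$ disjoint edges that avoid $R$ and have these
defects. This is possible because at each step fewer than $k^2$ vertices must be avoided. The
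resulting matching has at most $|G/K|+|K|-2<|G|$ edges, so with $R$ it is a correction of the
original labelling, a contradiction.
\end{proof}

\subsection{Proofs of Lemmas~\ref{small} and~\ref{ext}}
Deleting $a$ vertices lowers the degree of an $\ell$-set by at most
$\binom{n-\ell}t-\binom{n-a-\ell}t$. So if $\delta_\ell(H)>\sigma(n,s)$ and $|A|=a<s$, then
\begin{equation}\label{eq:delete}
\delta_\ell(H[V\setminus A])>\sigma(n-a,s-a).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{small}]
We use induction on $s$, following Bollob\'as, Daykin and Erd\H{o}s~\cite{bde}. The case $s=1$ is
clear, so let $s\ge2$. If some vertex $v$ lies in more than $k(s-1)n^{k-2}$ edges, then
\eqref{eq:delete} and induction give a matching of size $s-1$ avoiding $v$, and some edge through
$v$ extends it. Otherwise, if there is no matching of size $s$, the vertices of a maximal matching
show that $e(H)\le k^2(s-1)^2n^{k-2}\le k^2\rho(s-1)n^{k-1}$. For small $\rho$ this contradicts
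\[
\binom k\ell e(H)\ge\binom n\ell\sigma(n,s)\ge\binom n\ell(s-1)\binom{n-\ell-s+1}{t-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ext}]
There is a partition $V=A\cup B$ with $|A|=s+\lfloor\eps n\rfloor$ and $e(H[B])\le\eps n^k$. Put
$\tau:=\eps^{1/3}$. For any $\ell$-set $S$, at most $\sigma(n,s)+O(\eps n^t)$ of the $t$-sets
$Y\subseteq V\setminus S$ meet $A$. The degree condition therefore gives
\begin{equation}\label{eq:miss}
|\{Y: Y\cap A\neq\emptyset,\ S\cup Y\notin E\}|\le|\{Y\subseteq B: S\cup Y\in E\}|+O(\eps n^t).
\end{equation}
Sum \eqref{eq:miss} over $S\subseteq B$. As $\ell\le k-2$, we find that all but $O(\eps n^k)$ of
the $k$-sets with one or two vertices in $A$ are edges.

For $v\in V$, let $b(v)$ be the number of members of $N(v)$ contained in $B$. Sum \eqref{eq:miss}
over the sets $S\ni v$ with $S\setminus\{v\}\subseteq B$. This shows that $N(v)$ contains all but
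$O(b(v)+\eps n^{k-1})$ of the $(k-1)$-subsets of $V\setminus\{v\}$ with exactly one vertex in $A$.

Define $A':=\{v:b(v)\ge\tau n^{k-1}\}$ and $B':=V\setminus A'$. Let $A_0\subseteq A\cap A'$ be the
set of $v\in A$ with $b(v)\ge\binom{|B|}{k-1}-\tau n^{k-1}$. Then
$|A\setminus A_0|=O(\eps n/\tau)$ and $|A'\cap B|\le k\eps n/\tau$. So $|A\triangle A'|$,
$|A'\setminus A_0|$ and $j:=\big||A'|-s\big|$ are all $O(\tau^2n)$. Call a $k$-set
\emph{standard} if it has exactly one vertex in $A'$. The preceding estimates show that
\begin{enumerate}[(E1)]
\item each vertex of $A_0\cup B'$ lies in $O(\tau n^{k-1})$ standard non-edges;
\item each vertex of $A'$ lies in at least $\tau n^{k-1}/2$ standard edges;
\item at least $\tau n^k$ edges have exactly two vertices in $A'$.
\end{enumerate}

We first find a matching $M_1$ of size $j$ that leaves exactly $s-j$ vertices of $A'$ uncovered.
If $|A'|\ge s$, choose $j$ disjoint edges greedily from (E3). If $|A'|<s$, then
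$\delta_\ell(H[B'])>\sigma(|B'|,j)$ by \eqref{eq:delete}, and Lemma~\ref{small} gives $M_1$ inside
$B'$. Next, use (E2) to cover the remaining vertices of $A'\setminus A_0$ greedily by a matching
$M_2$ of standard edges disjoint from $M_1$.

Now exactly $N:=s-|M_1|-|M_2|\ge\rho n/2$ vertices of $A'$ are uncovered, and all lie in $A_0$.
Since $n\ge ks$, at least $(k-1)N$ vertices of $B'$ are uncovered. Take the uncovered part of $A'$
and $k-1$ disjoint uncovered $N$-subsets of $B'$. By (E1), in the $k$-partite hypergraph that $H$
induces on these $k$ classes, each vertex has degree greater than $(1-1/k)N^{k-1}$. By a theorem
of Daykin and H\"aggkvist~\cite{dh}, any $k$-partite $k$-uniform hypergraph with classes of size
$N$ and such degrees has a perfect matching. Adding $M_1\cup M_2$ gives a matching of size $s$.
\end{proof}

\subsection{Proof of Lemma~\ref{almost}}
We need two known results. In the first, the inequality is due to Fu, Han, Wang, Yan, Zhang and
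Zhou~\cite[Theorem 1.1]{fu} and the equality case to Cao, Liu and Zhang~\cite[Theorem 2.5]{clz}.
See also \cite[Theorem 1.2]{csw} and the discussion preceding it.

\begin{thm}[\cite{fu,clz}]\label{tail}
Let $0\le x\le1/(t+1)$, and let $X_1,\dots,X_t$ be independent copies of a non-negative random
variable $X$ with $\mathbb EX\le x$. Then $\PP(X_1+\dots+X_t\ge1)\le1-(1-x)^t$. Equality holds
only if $\PP(X=1)=x$ and $\PP(X=0)=1-x$.
\end{thm}

\begin{thm}[Kahn \cite{kahn}]\label{nibble}
For all $k$ and $\zeta>0$ there is $\lambda>0$ with the following property. Suppose that
$w:E\to[0,1]$ gives total weight at most $1$ to the edges through any vertex of a $k$-uniform
hypergraph, and at most $\lambda$ to the edges through any two vertices. Then there is a matching
of size at least $(1-\zeta)\sum_ew(e)$.
\end{thm}

Theorem~\ref{tail} implies that there is $\eta=\eta(k,\eps)>0$ such that, for all
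$0\le x\le1/k$ and all $X$ with values in $[0,1]$ and $\mathbb EX\le x$,
\begin{equation}\label{eq:stab}
\PP(X_1+\dots+X_t\ge1)\ge1-(1-x)^t-3\eta\quad\Longrightarrow\quad\PP(X\ge\eps)\le x+\eps .
\end{equation}
Indeed, otherwise take counterexamples with $\eta\to0$, and pass to a subsequence along which $x$
converges and $X$ converges in distribution. Both events in \eqref{eq:stab} are closed. So the
limit attains equality in Theorem~\ref{tail} and has $\PP(X\ge\eps)\ge x+\eps$, which is
impossible.

\begin{proof}[Proof of Lemma~\ref{almost}]
Take $\eta$ from \eqref{eq:stab} and let $1/n\ll\zeta\ll\xi,\eta,\eps$. Suppose that every
matching has size less than $(x-\xi)n$. We begin by finding an approximate fractional cover, as in
\cite[Lemma 3.2]{clz}.

Maximize $\sum_ew(e)$ subject to $\sum_{e\ni v}w(e)\le1$ for all $v$ and
$0\le w(e)\le\zeta^{-2}n^{1-k}$ for all $e$. Any two vertices lie in edges of total weight at most
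$\zeta^{-2}/n$, so by Theorem~\ref{nibble} the maximum is at most $(x-\xi+\zeta)n$. By linear
programming duality there is $y:V\to[0,\infty)$ with
\[
\sum_{v\in V}y(v)+\zeta^{-2}n^{1-k}\sum_{e\in E}\max\{1-y(e),0\}\le(x-\xi+\zeta)n,
\]
where $y(e):=\sum_{v\in e}y(v)$. Hence at most $\zeta n^k$ edges have $y(e)<1-\zeta$. Replace $y$
by $\min\{y+\zeta,1\}$. Now $y$ has average at most $x-\xi/2$, and at most $\zeta n^k$ edges are
\emph{light}, meaning that $y(e)<1$.

Let $U$ consist of $\lceil\xi n/4\rceil$ vertices of smallest weight, and put
$a:=\max_{v\in U}y(v)$. The average of $\max\{y-a,0\}$ is at most $x-\xi/2-a+|U|/n<x-a$. In
particular $a<x\le1/k$. Following the rescaling in~\cite{afh}, define
\[
y':=\frac{\max\{y-a,0\}}{1-ka}.
\]
Since $kx\le1$, the average of $y'$ is at most $(x-a)/(1-ka)\le x$. As $\zeta\ll\xi,\eta$, some
$\ell$-set $S\subseteq U$ lies in at most $\eta\binom nt$ light edges. Every other edge $S\cup Y$
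through $S$ has $y(Y)\ge1-\ell a$, and so $y'(Y)\ge1$.

It follows that $X:=\min\{y'(v),1\}$, for a uniformly random vertex $v$, satisfies the hypothesis
of \eqref{eq:stab}. Thus $B:=\{v:y'(v)<\eps\}$ has at least $(1-x-\eps)n$ vertices. Every edge
$e\subseteq B$ has $y(e)<ka+k\eps(1-ka)\le1$, so it is light. Therefore $H$ is
$(\eps,x)$-extremal, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{abs}}
Choose further constants, with $J$ an integer, such that
\[
\zeta\ll\xi\ll\kappa\ll\gamma\ll1/J\ll\alpha\ll\eta .
\]
By averaging and \eqref{eq:c}, $|N(v)|\ge\frac1k\binom n{k-1}$ for every vertex $v$. A
\emph{connector} for distinct vertices $u,v$ is a $(2k-1)$-set $Y$ avoiding them such that
$H[Y\cup\{u\}]$ and $H[Y\cup\{v\}]$ both have perfect matchings.

\begin{claim}\label{partition}
There is a partition $V_0,V_1,\dots,V_{J'}$ of $V$ with $J'\le J$ and $|V_0|\le\alpha n$ such that,
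for $i\ge1$, we have $|V_i|\ge\alpha n/(3J)$ and any two vertices of $V_i$ have at least
$\gamma^4n^{2k-1}$ connectors.
\end{claim}
\begin{proof}
We use dependent random choice. Call a pair $uv$ \emph{bad} if
$|N(u)\cap N(v)|<\gamma\binom n{k-1}$. Choose $(k-1)$-sets $S_1,\dots,S_J$ uniformly and
independently. Put $v$ in class $i$ if $i$ is the least index with $S_i\in N(v)$. In expectation,
at most $(1-1/k)^Jn\le\alpha n/9$ vertices receive no class, and at most $J\gamma n^2/2$ bad pairs
lie within classes. By Markov's inequality we may fix an outcome in which these numbers are at most
$\alpha n/3$ and $J\gamma n^2$.

Place in $V_0$ the vertices with no class, and the at most $2J\sqrt\gamma n\le\alpha n/3$ vertices
that form more than $\sqrt\gamma n$ bad pairs within their class. Then add to $V_0$ every class
with fewer than $\alpha n/(3J)$ remaining vertices. The other classes are $V_1,\dots,V_{J'}$.

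If $u,v\in V_i$ with $i\ge1$, then for at least $\gamma n$ other vertices $z$ neither $uz$ nor
$vz$ is bad. As in \cite[Lemma 9]{tz}, choose such a $z$ and disjoint sets $S\in N(u)\cap N(z)$
and $S'\in N(v)\cap N(z)$ avoiding $u$ and $v$. Then $S\cup S'\cup\{z\}$ is a connector. This
gives at least $\gamma n\big(\frac\gamma2\binom n{k-1}\big)^2/(2k-1)!\ge\gamma^4n^{2k-1}$
connectors.
\end{proof}

Put $U:=V\setminus V_0$. The \emph{index} of $S\subseteq U$ is
$\mathbf i(S):=(|S\cap V_1|,\dots,|S\cap V_{J'}|)$. Let $I$ be the set of vectors that are the
index of at least $\kappa n^k$ edges of $H[U]$, and call a $k$-subset of $U$ \emph{robust} if its
index lies in $I$. At most $J^k\kappa n^k$ edges of $H[U]$ are not robust, so $I\ne\emptyset$.

Let $L\subseteq\Z^{J'}$ be the lattice generated by $I$. Let $\Z^{J'}_0$ consist of the vectors
with coordinate sum zero, and let $\mathbf u_1,\dots,\mathbf u_{J'}$ be the unit vectors. Define
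\[
G:=\Z^{J'}_0/(L\cap\Z^{J'}_0),\qquad
\phi(v):=[\mathbf u_i-\mathbf u_1]\ \text{ for } v\in V_i,\ i\ge1,\qquad
g:=[\mathbf a-k\mathbf u_1],
\]
where $\mathbf a\in I$. The element $g$ does not depend on the choice of $\mathbf a$. Robust sets
have defect zero, and
\begin{equation}\label{eq:lattice}
\text{if $Z\subseteq U$, $k$ divides $|Z|$ and $\partial(Z)=0$, then $\mathbf i(Z)\in L$.}
\end{equation}
Let $\mu$ be the distribution of $\phi(v)$ for uniformly random $v\in U$, and let $P$ be its
support. Then $0\in P$, the set $P$ generates $G$, and (b) holds.

\begin{claim}\label{group}
The group $G$ is finite, and {\rm (a)} and {\rm (c)} hold.
\end{claim}
\begin{proof}
Let $h\in\ell P$. At least $\gamma n^\ell$ of the $\ell$-sets $S\subseteq U$ have $\phi(S)=h$.
Since $\kappa\ll\gamma$, one of them lies in at most $\alpha n^t/t!$ non-robust edges of $H[U]$.
It also lies in at most $t\alpha n^t/t!$ edges meeting $V_0$. Each remaining edge $S\cup Y$ has
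$Y\subseteq U$ and $\phi(Y)=g-h$, so there are at most $\mu^{*t}(g-h)n^t/t!$ of these. Hence
\begin{equation}\label{eq:walk}
\delta_\ell(H)\le\big(\mu^{*t}(g-h)+\eta\big)\binom{n-\ell}t\qquad\text{for all }h\in\ell P .
\end{equation}
So $\mu^{*t}(g-h)\ge c-(k+1)\eta$ for all $h\in\ell P$. These probabilities sum to at most $1$.
As $|\ell P|$ is an integer and $\eta\ll1/k$, we obtain $|\ell P|\le1/c<\ell+1$.
Fact~\ref{fact}(ii) now gives $\ell P=G$. This proves (a), and \eqref{eq:walk} gives (c).
\end{proof}

We next label the vertices $v\in V_0$. At least $\frac1{2k}\binom n{k-1}$ members of $N(v)$ lie in
$U$. Let $h$ be the most common value of $\phi$ on them, and set $\phi(v):=g-h$. Since $|G|<k$,
\begin{equation}\label{eq:V0}
\text{$v$ lies in at least $\tfrac1{2k^2}\tbinom n{k-1}$ edges of defect zero whose other
vertices are in $U$.}
\end{equation}

An \emph{absorber} for a $k$-set $Q$ is a set $F$ of $2k^2$ vertices, disjoint from $Q$, such that
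$H[F]$ and $H[F\cup Q]$ both have perfect matchings.

\begin{claim}\label{family}
There is a family $\cF$ of at most $\xi n$ disjoint $2k^2$-sets, each inducing a hypergraph with a
perfect matching, that contains at least $2\xi^2n$ absorbers for every robust $k$-set.
\end{claim}
\begin{proof}
Let $Q$ be robust. Choose an edge $e\subseteq U\setminus Q$ with the same index, and pair the
vertices of $Q$ with those of $e$ class by class. Choose disjoint connectors for the $k$ pairs,
avoiding $Q\cup e$. Their union with $e$ is an absorber for $Q$. So $Q$ has at least
$\frac\kappa2(\gamma^4/2)^kn^{2k^2}/(2k^2)!\ge\kappa^2n^{2k^2}$ absorbers.

Select each $2k^2$-set independently with probability $\xi n^{1-2k^2}$. The expected number of
intersecting pairs of selected sets is at most $\xi^2n$. By the Chernoff and Markov inequalities,
with positive probability we select at most $\xi n$ sets, including at least $\kappa^2\xi n/2$
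absorbers for each robust $k$-set, and at most $2\xi^2n$ pairs intersect. Discard both members of
each such pair, and every set without a perfect matching. Since
$\kappa^2\xi/2-4\xi^2\ge2\xi^2$, the claim follows.
\end{proof}

To prove (d), fix $W$ as in its statement. Remove from $\cF$ the at most $k^2$ members not
contained in $W$. By Fact~\ref{fact}(i), after removing fewer than $|G|$ further members we have
$\partial(\bigcup\cF)=0$. Every robust $k$-set still has at least $\xi^2n$ absorbers in $\cF$. We
now choose three vertex-disjoint matchings in $W\setminus\bigcup\cF$.

First choose $M_1$ greedily, with $\lceil\sqrt\zeta n\rceil$ edges of $H[U]$ of each index in $I$.
This is possible as $\zeta,\xi\ll\kappa$. Next, using \eqref{eq:V0} and $|V_0|\le\alpha n$, choose
$M_2$ greedily, with edges of defect zero covering all remaining vertices of $V_0\cap W$. At least
$(1-\eta)n$ vertices of $W$ are left, so some matching $M_3$ on them misses at most $\zeta n$ of
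them. By Fact~\ref{fact}(i) we may remove fewer than $|G|$ edges from $M_3$ so that
$\partial(V(M_3))=0$.

Let $Z$ be the part of $W$ not covered by $\cF$, $M_1$, $M_2$ or $M_3$. Then $Z\subseteq U$,
$|Z|\le2\zeta n$, $k$ divides $|Z|$, and $\partial(Z)=0$. By \eqref{eq:lattice} we can write
$\mathbf i(Z)=\sum_{\mathbf a\in I}\lambda_{\mathbf a}\mathbf a$ with integers
$\lambda_{\mathbf a}$. There are only finitely many possibilities for $I$ given $k$ and $J$. For
each, fix a basis of $L$ and an expression of each basis vector in terms of $I$. This shows that we
may take $|\lambda_{\mathbf a}|\le C(k,J)|Z|\le\sqrt\zeta n$.

For each $\mathbf a$ with $\lambda_{\mathbf a}<0$, remove $|\lambda_{\mathbf a}|$ edges of index
$\mathbf a$ from $M_1$ and add their vertices to $Z$. The enlarged set has index
$\sum_{\lambda_{\mathbf a}>0}\lambda_{\mathbf a}\mathbf a$, so it splits into at most
$J^k\sqrt\zeta n<\xi^2n$ robust $k$-sets. Assign distinct absorbers from $\cF$ to these sets. The
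resulting matchings, together with perfect matchings of the unused members of $\cF$ and with $M_2$,
$M_3$ and the rest of $M_1$, form a perfect matching of $H[W]$. This proves Lemma~\ref{abs}.
\qed

\section{Proofs of Theorem~\ref{thresholds} and Corollary~\ref{cor}}
Put $q:=r+2$, and let $\omega$ be the least probability of a residue class modulo $q$ under the
binomial distribution with parameters $t$ and $1/2$. The uniform distribution on
$\{0,1\}\subseteq\Z_q$ shows that $\beta(t,r)\ge\omega$. For $r<k$, cyclic barriers with
$|A|=n/2+O(1)$ show that $\dcyc(n,s)\ge(\omega-o(1))\binom{n-\ell}t$. By Fourier inversion and the
bound $\cos y\le e^{-y^2/2}$ on $[0,\pi/2]$,
\begin{equation}\label{eq:fourier}
q\omega\ge1-\sum_{a=1}^{q-1}|\cos(\pi a/q)|^t
\ge1-2\sum_{1\le a<q/2}e^{-\pi^2a^2t/(2q^2)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thresholds}]
We start with the lower bounds. The space barrier and the cyclic barriers give those in (i) and
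(iii). In (ii) we have $r<t$. Take $(G,\mu)$ with $\min\mu^{*t}>0$ and an element $z\notin rP$.
Label $n-t$ vertices with elements of $P$, in proportions $\mu+o(1)$. Since $tP=G$, we can label
the last $t$ vertices from $P$ so that $\phi(V)=z$. Let the edges be the $k$-sets $e$ with
$\phi(e)=0$. The minimum $\ell$-degree is at least $(\min\mu^{*t}-o(1))\binom{n-\ell}t$. A
matching of size $s$ would miss $r$ vertices with label sum $z$, so none exists. This proves the
lower bound in (ii).

Now suppose that $\delta_\ell(H)>\sigma(n,s)$ and $H$ has no matching of size $s$. Apply
Theorem~\ref{main2} with a small $\theta$, and put $z:=\phi(V)-sg$. Then $r<k$. Also $z\notin rP$,
since otherwise (b) would give a correction $(\emptyset,R)$. By (c),
\[
(c-o(1))\binom{n-\ell}t\le\delta_\ell(H)\le(\beta(t,r)+\theta)\binom{n-\ell}t .
\]
As $\theta$ is arbitrary and only finitely many values of $r$ occur, (i) and (ii) follow.

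For (iii), let $\beta'$ be the supremum defining $\beta(t,r)$, restricted to groups with $|G|>q$.
We claim that $\beta'<\omega$. If $r=0$, then $\beta'\le1/3<1/2=\omega$, so assume $r\ge1$.

First, $\omega\ge1/(q+1)$. For $r=1$ and $t=2$ we have $\omega=1/4$. For $r=1$ and $t\ge3$, the
first inequality in \eqref{eq:fourier} gives $3\omega\ge1-2^{1-t}\ge3/4$. For
$t\ge\frac12q^2\ln q$, \eqref{eq:fourier} gives $q\omega\ge1-(q-1)/q^2>q/(q+1)$.

Second, $\beta'<1/(q+1)$. Otherwise the supremum is approached on groups of order $q+1$, and it is
attained because the distributions with $rP\ne G$ form a compact set. Then $\mu^{*t}$ is uniform,
so every non-trivial Fourier coefficient of $\mu$ vanishes. Thus $P=G$, contradicting $rP\neq G$.
This proves the claim.

Suppose in addition that $\delta_\ell(H)>\dcyc(n,s)$, and take $\theta<(\omega-\beta')/2$. By (c),
$\min\mu^{*t}>\beta'$, so $|G|\le r+2$. Since $z\notin rP$, Fact~\ref{fact}(ii) and (a) force
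$|G|=r+2$, $rP=G\setminus\{z\}$ and $|P|=2$. We may therefore take $G=\Z_q$, $P=\{0,1\}$ and
$z=r+1$.

If an edge $e$ had non-zero defect, then $z-\partial(e)\in rP$, and (b) would give a correction
$(\{e\},R)$. If a vertex $v$ had $\phi(v)\notin P$, then $r\ge1$ and $z-\phi(v)\in(r-1)P$, and (b)
would give a correction $(\emptyset,R)$ with $v\in R$. So, with $A:=\phi^{-1}(1)$, every edge $e$
has $|e\cap A|\equiv g$, and $|A|\equiv sg+r+1\pmod q$. Hence $H$ is contained in a cyclic barrier,
contradicting $\delta_\ell(H)>\dcyc(n,s)$.
\end{proof}

The first part of Corollary~\ref{cor} rests on the following estimate.

\begin{lemma}\label{cube}
There is an absolute constant $C'$ such that $\beta(t,r)\le C't/r^3$ for all $t,r\ge1$.
\end{lemma}
\begin{proof}
Suppose that $rP\ne G$ and $b:=\min\mu^{*t}>0$. After a translation, $0\in P$. Since $tP=G$, the
set $P$ generates $G$. Let $f(h)$ be the distance from $0$ to $h$ in the Cayley graph generated by
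$P-P$, and let $D:=\max f$. Then $1\le D<|G|\le1/b$, so $\Lambda:=4/(bD)>4$.

Let $F:=f(X_1+\dots+X_t)$, where the $X_i$ are independent samples from $\mu$. Changing one sample
changes $F$ by at most $1$, so the bounded differences inequality~\cite{mcd} gives
$\PP(|F-\mathbb EF|\ge D/4)\le2e^{-D^2/(8t)}$. On the other hand, $F$ takes each of the values
$0,\dots,D$ with probability at least $b$, and at least $D/2$ of these are at distance at least
$D/4$ from $\mathbb EF$. Thus $bD/2\le2e^{-D^2/(8t)}$, that is, $D^2\le8t\ln\Lambda$.

The set $A:=DP$ satisfies $A-A=G$. By Fact~\ref{fact}(ii), $|A|/|G|\ge bD>1/\Lambda$. For any
$B\supseteq A$, Ruzsa's triangle inequality $|B||B-B|\le|B+B|^2$ (see \cite[Lemma 2.6]{tv}) shows
that $|B+B|/|G|\ge(|B|/|G|)^{1/2}$. Choose $i$ with $\log_2\Lambda\le2^i<2\log_2\Lambda$. Then the
sumset $2^iA$ has density greater than $1/2$, so $2^{i+1}A=G$. Hence $r<4D\log_2\Lambda$, and
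\[
br^3\le64\,(bD)\,D^2(\log_2\Lambda)^3\le2048\,t\cdot\frac{\ln\Lambda\,(\log_2\Lambda)^3}{\Lambda}.
\]
The last fraction is bounded on $\Lambda>4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), note that $c>t/(2k)$ by \eqref{eq:c}. So $\beta(t,r)<c$ if $r\ge t$ or, by
Lemma~\ref{cube}, if $r^3\ge2C'k$. Now apply Theorem~\ref{thresholds}(i).

In (ii) we have $t=q^2$ and $k\ge2q^3$. By \eqref{eq:fourier} and \eqref{eq:c},
$\beta(t,r)\ge\omega>1/(2q)\ge t/k>c$. Now apply Theorem~\ref{thresholds}(ii).

In (iii) we have $c<t/k\le2^{-t}$ and $\ell\ge t=r+1$. Consider a cyclic barrier, and let $A'$ be
the smaller of $A$ and its complement. If $|A'|\ge t$, then $\ell$-sets meet $A'$ in every residue
modulo $t+1$. So some $\ell$-set $S$ lies only in edges $e$ with $e\setminus S\subseteq A'$. If
$|A'|<t$, then the minimum $\ell$-degree is $O(n^{t-1})$. Thus
$\dcyc(n,s)\le(2^{-t}+o(1))\binom{n-\ell}t$. By Theorem~\ref{thresholds}(ii), it suffices to show
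that $\beta(t,t-1)>2^{-t}$ for $t\ge3$.

Let $G:=\Z_t\times\Z_2$, $\mu(1,0):=p$ and $\mu(0,0)=\mu(0,1):=(1-p)/2$. Then
$(t-1,1)\notin(t-1)P$. For $0\le j\le t-1$, each of $(j,0)$ and $(j,1)$ has probability at least
$\frac12\binom tjp^j(1-p)^{t-j}$ under $\mu^{*t}$. This sequence is unimodal in $j$, so
\[
\min\mu^{*t}\ge\tfrac12\min\{(1-p)^t,\ tp^{t-1}(1-p)\}.
\]
Put $u:=\frac{\ln t}{2(t-1)}$ and choose $p$ with $(1-p)/p=e^{2u}$, which makes the two terms
equal. Then $2(1-p)=e^u/\cosh u\ge e^{u-u^2/2}$, so
\[
\beta(t,t-1)\ge2^{-t-1}e^{tu(1-u/2)} .
\]
As $t$ grows, $tu$ increases and $u$ decreases. At $t=3$ we have $tu(1-u/2)>0.71>\ln2$. The result
follows.
\end{proof}

\section{An application of Theorem~\ref{main}}
Gan and Han~\cite{gh} showed that the existence of a perfect matching can be decided in polynomial
time when $\delta_\ell(H)\ge(c^*_{k,\ell}+\gamma)\binom{n-\ell}t$ for a fixed $\gamma>0$.
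Theorem~\ref{main} removes the error term, as Han~\cite{han3} did for $\ell=k-1$, and applies to
every size of matching.

\begin{thm}
For fixed $k$ and $\ell$ there is a polynomial-time algorithm which, given $1\le s\le n/k$ and an
$n$-vertex $k$-uniform hypergraph $H$ with $\delta_\ell(H)>\sigma(n,s)$, decides whether $H$ has a
matching of size $s$.
\end{thm}
\begin{proof}
We may assume that $n$ is large. If $r\ge k$, the answer is yes by Theorem~\ref{main2}. Otherwise
$|N(v)|\ge(c-o(1))\binom n{k-1}$ for every vertex $v$, and we must decide whether $H$ is an
$s$-barrier.

For each set $T$ of fewer than $k^4$ vertices, form a graph on $V\setminus T$ by joining $u$ and
$v$ when some member of $N(u)\cap N(v)$ avoids $T$. Since $c>1/k$, this graph has fewer than $k$
components. If every edge of $H$ avoiding $T$ has defect zero, then $\phi$ is constant on each
component. So for each $T$ there are only $O(1)$ candidate labellings with $|G|\le1/c$. A
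correction involves fewer than $k^2$ vertices, so each candidate can be tested by exhaustive
search. By Theorem~\ref{main}, the answer is yes if and only if every candidate has a correction.
\end{proof}

\end{document}
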